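\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\C{\mathbb{C}}
\def\cO{\mathcal{O}}
\def\eps{\varepsilon}
\def\wt{\widetilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\inte}{int}

\begin{document}

\centerline{\bf A SHORT CONSTRUCTION OF ZERO-FREE CLOSED}
\centerline{\bf HOLOMORPHIC 1-FORMS ON STEIN MANIFOLDS}
\vskip 12mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Throughout, $X$ is a \emph{Stein} manifold of dimension $n\ge1$, that is, a complex manifold admitting a proper holomorphic embedding into some $\C^N$.

The classes in $H^1(X,\C)$ have closed holomorphic representatives \cite{Ser}, and one may ask for representatives which vanish nowhere. For the zero class this amounts to finding a holomorphic function without critical points. Such functions were constructed by Gunning and Narasimhan \cite{GN} for $n=1$ and by Forstneri\v c \cite{For1} for all $n$. Arbitrary classes were treated by Kusunoki and Sainouchi \cite{KS} for $n=1$ and by Majcen \cite{Maj} in general. We give a short proof of Majcen's theorem which uses none of these four results.

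\begin{theorem}[Majcen]\label{main}
On a Stein manifold $X$, each class in $H^1(X,\C)$ contains a closed holomorphic 1-form which vanishes nowhere.
\end{theorem}

We write $\cO(X)$ for the space of holomorphic functions on $X$. A compact set $K\subset X$, possibly empty, is \emph{$\cO(X)$-convex} if it equals its hull with respect to $\cO(X)$. We also obtain the stronger form of the theorem, with approximation.

\begin{theorem}[Majcen]\label{approx}
Let $\theta$ be a closed 1-form on $X$, and let $U$ be an open neighborhood of a compact $\cO(X)$-convex set $K$. Assume that $\omega$ is a closed holomorphic 1-form on $U$ which has no zeros on $K$ and has the same integral as $\theta$ over every closed curve in $U$. Then the class $[\theta]$ contains a nowhere vanishing closed holomorphic 1-form $\wt\omega$ on $X$ such that $\wt\omega=h^*\omega$ near $K$, where $h$ is an injective holomorphic map on a neighborhood of $K$, as close to the identity as we wish.
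\end{theorem}

The proof in \cite{Maj} follows \cite[Section 6]{For1} and extends the form across the level sets of a strongly plurisubharmonic Morse function. Regular levels are crossed with convex bumps and the splitting theorem for biholomorphic maps, which is proved in \cite{For1} by a Nash--Moser iteration. Critical levels require extension and approximation on handles and an auxiliary plurisubharmonic function. At index one, a parametric version of the construction and Rouch\'e's theorem are needed to correct the new period.

Here the form is defined on all of $X$ from the start and we only add exact forms to it, so no periods have to be corrected. If its zeros could not be removed from some compact set, there would be a minimal such set. We show that a small cap can always be cut off this set by a function which is a local coordinate there, and that zeros can be removed from such a cap. This contradicts minimality. The cap may have any shape and cutting it off may change the topology, so \emph{there is no critical case}. The patching reduces to one scalar equation, which we solve with Laurent series and the contraction principle, without estimates for the $\overline\partial$-equation.

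Several ideas are borrowed. Pushing away the critical points of a polynomial by automorphisms, and patching by a small change of the variable, are due to Forstneri\v c; Lemma \ref{local} is an elementary variant of \cite[Theorem 3.1]{For1}. Lemma \ref{patch} is a scalar relative of \cite[Lemma 3.2]{For2}, where a nonlinear splitting is obtained from the implicit function theorem. Our proof of it uses Oka's device of lifting a problem to a polydisc (compare also the lifting in \cite{Stu}). Distance functions and the normal bundle appear in Lemma \ref{peak} much as in \cite{AF}. The use of a minimal set is modeled on Ransford's proof of the Bishop--Stone--Weierstrass theorem \cite{Ran}. We do not treat the separate question of several pointwise independent forms, for which see \cite{For1}, \cite[Section 3]{Maj} and the recent preprint \cite{Equi}.

\section{Proof of the main theorems}

Let $\Delta\subset\C$ be the open unit disc. A \emph{coordinate ball} is an open subset of $X$ identified, by holomorphic coordinates $z=(z_1,\dots,z_n)$, with a ball in $\C^n$ of any center and radius. For a compact set $M\subset X$ and a given $f\in\cO(X)$ we put
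$$M_-=M\cap\{\re f\le0\},\qquad M_+=M\cap\{\re f\ge0\},\qquad M_0=M_-\cap M_+.$$

From Stein theory we need only the following classical facts (see \cite{Ser} and \cite[Chapters V and VII]{Hor}).

\begin{enumerate}
\item[(A)] \emph{Consequences of Cartan's Theorem B.} Let $Y$ be a Stein manifold. Each class in $H^1(Y,\C)$ contains a closed holomorphic 1-form. If a holomorphic 1-form $\omega$ on $Y$ has no zeros, then $\omega(V)=1$ for some holomorphic vector field $V$. Holomorphic functions on a closed complex submanifold of $Y$ extend to $Y$. By the open mapping theorem, a sequence tending to $0$ locally uniformly has extensions which do the same.

\item[(B)] \emph{Analytic polyhedra.} A compact $\cO(X)$-convex set has a basis of neighborhoods of the form $g^{-1}(\Delta^m)$, where $g\colon X\to\C^m$ is a proper holomorphic embedding. (Rescale any proper embedding and append finitely many functions.) In particular, it has a basis of Stein neighborhoods and a basis of compact $\cO(X)$-convex neighborhoods.

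\item[(C)] \emph{The Oka--Weil theorem.} A function or vector field holomorphic near a compact $\cO(X)$-convex set $M$ can be approximated by global holomorphic ones, uniformly on a neighborhood of $M$ and hence with first derivatives on $M$.
\end{enumerate}

\subsection{Removing the zeros from a cap}

We begin in $\C^n$, where a single shear suffices.

\begin{lemma}\label{local}
Let $F$ be holomorphic on a ball $U\subset\C^n$, let $Q\subset U$ be compact, and assume that $dF$ has no zeros on $Q'=Q\cap\{\re z_1\le1\}$. Then $F$ is the uniform limit on $Q'$ of entire functions $G_k$ without critical points on $Q$.
\end{lemma}

\begin{proof}
Take a Taylor polynomial of $F$ and subtract a linear function whose gradient is a small regular value of the gradient map of this polynomial. The critical set of the result is discrete and algebraic, hence finite. Such polynomials approximate $F$ on $Q$ with first derivatives, so we may assume that $F$ is a polynomial with finitely many critical points. Choose $t>1$ so close to $1$ that each critical point $c$ satisfies either $\re c_1\le1$ or $\re c_1>t$. Those of the first kind lie outside $Q$.

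If $n\ge2$, let $e_2=(0,1,0,\dots,0)$ and set
$$G_k(z)=F\bigl(z+e^{k(z_1-t)}e_2\bigr).$$
Then $G_k\to F$ uniformly on $Q'$. The critical points of $G_k$ are the points $c-e^{k(c_1-t)}e_2$. They tend to $c\notin Q$ if $c$ is of the first kind, and to infinity otherwise. So none of them lies in $Q$ when $k$ is large.

If $n=1$, factor $F'=P_1P_2$ into polynomials whose zeros are the critical points of the first and second kind, respectively. By Runge's theorem there are polynomials $q_k$ converging locally uniformly on $\{\re z<t\}$ to a branch of $\log P_2$. Take $G_k(z)=F(0)+\int_0^zP_1e^{q_k}\,d\zeta$.
\end{proof}

The next lemma will attach $G_k$ to a form on $X$.

\begin{lemma}\label{patch}
Let $M\subset X$ be compact and $\cO(X)$-convex, and let $f\in\cO(X)$. Let $H_k(x,s)$ be holomorphic functions on a fixed neighborhood of $M_0\times\{0\}$ in $X\times\C$, converging uniformly to $H(x,s)=s+s^2E(x,s)$ with $E$ holomorphic. Then there are open sets $A\supset M_-$, $B\supset M_+$ and, for large $k$, functions $a_k\in\cO(A)$, $b_k\in\cO(B)$ tending uniformly to $0$, such that
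$$a_k(x)=H_k(x,b_k(x)),\qquad x\in A\cap B.$$
\end{lemma}

\begin{proof}
Choose an open set $W\supset M_0$ and $\delta>0$ such that $W\times2\delta\Delta$ lies in the given neighborhood and $M\subset W\cup\{|\re f|>2\delta\}$. By (B) the last union contains a neighborhood $g^{-1}(\Delta^m)$ of $M$. Regard $X$ as a closed submanifold of $\C^{m+1}$ by means of $(g,e^f)$, and call the last coordinate $w$. Choose $r<1$ with $g(M)\subset r\Delta^m$ and put
$$D=\Delta^m\times\{e^{-2\delta}<|w|<e^{2\delta}\},\qquad
D'=r\Delta^m\times\{e^{-\delta}<|w|<e^{\delta}\}.$$
Then $X\cap D\subset W$. Extending $E$ and $H_k-H$ by (A), we may assume that all functions are defined on $D\times2\delta\Delta$, and that $R_k:=s-H_k$ tends to $-s^2E$ locally uniformly there.

Consider the Banach space of bounded holomorphic functions $v$ on $D'$ with the sup norm. Write the Laurent series of $v$ in $w$ as $v=v^++v^-$, where $v^+$ contains the nonnegative powers. The functions $v^+$ and $v^-$ are holomorphic on
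$$D^+=r\Delta^m\times\{|w|<e^\delta\}\quad\text{and}\quad D^-=r\Delta^m\times\{|w|>e^{-\delta}\},$$
respectively. The coefficient of $w^j$ is bounded by $e^{-\delta|j|}\|v\|$. This bounds $v^+$ for $|w|\le1$ and $v^-$ for $|w|\ge1$. Using $v=v^++v^-$ at the remaining points, we get
$$|v^\pm|\le\lambda\|v\|\ \text{ on }D^\pm,\qquad \lambda=1+(1-e^{-\delta})^{-1}.$$

Since $D'\Subset D$, there is $\eta\in(0,\delta)$ such that $|\partial R_k/\partial s|\le1/(2\lambda)$ on $D'\times\eta\overline\Delta$ for all large $k$. Hence the map
$$T_kv=R_k(\,\cdot\,,v^-)$$
is $\frac12$-Lipschitz on the ball $\|v\|\le\eta/\lambda$. Moreover $\|T_k0\|\to0$. For large $k$, therefore, $T_k$ maps this ball into itself and has a fixed point $v_k$, with $\|v_k\|\le2\|T_k0\|\to0$. The equation $v_k=T_kv_k$ says that $-v_k^+=H_k(\,\cdot\,,v_k^-)$. Take $A=X\cap D^+$, $B=X\cap D^-$, $a_k=-v_k^+$ and $b_k=v_k^-$.
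\end{proof}

\begin{proposition}\label{cap}
Let $M\subset X$ be compact and $\cO(X)$-convex, let $f\in\cO(X)$, and assume that $M_+$ lies in a coordinate ball $U$ on which $f=z_1$. Let $\omega$ be a closed holomorphic 1-form on $X$ without zeros on $M'=M\cap\{\re f\le1\}$. Then there is $u\in\cO(X)$, arbitrarily small on $M_-$, such that $\omega+du$ has no zeros on $M$.
\end{proposition}

\begin{proof}
The set $M'=M\cap\{|e^f|\le e\}$ is $\cO(X)$-convex. Solve $\omega(V)=1$ on a Stein neighborhood of $M'$ and approximate the solution by (C). This gives a holomorphic vector field $V$ on $X$ for which $\varphi=\omega(V)\in\cO(X)$ has no zeros on $M'$. On $U$ we regard $V$ as a map to $\C^n$ and write $\omega=dF$.

Choose a compact neighborhood $Q\subset U$ of $M_+$ which misses the closed set $\{\omega=0,\ \re f\le1\}$, and let $G_k$ be given by Lemma \ref{local}. Then $G_k\to F$ uniformly on a neighborhood of $M_0$. So the functions
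$$H_k(z,s)=\frac{G_k(z+sV(z))-F(z)}{\varphi(z)}$$
converge uniformly near $M_0\times\{0\}$, and the limit is $s+O(s^2)$ because $dF(V)=\varphi$. Let $A,B,a_k,b_k$ be given by Lemma \ref{patch}, and shrink $B$ so that $B\Subset\inte Q$. Put $\beta_k(z)=z+b_k(z)V(z)$ for $z\in B$. The equation of that lemma says that
$$u_k=\begin{cases}\varphi\,a_k&\text{on }A,\\ G_k\circ\beta_k-F&\text{on }B\end{cases}$$
is a well defined holomorphic function on $A\cup B\supset M$.

Let $k$ be large. On $M_-$ both $u_k$ and $du_k$ are as small as we wish, so $\omega+du_k$ has no zeros there. On $B$ we have $\omega+du_k=d(G_k\circ\beta_k)$. Since $\beta_k$ tends uniformly to the identity, $\beta_k(B)\subset Q$ and $d\beta_k$ is invertible at all points of $M_+$. As $dG_k\ne0$ on $Q$, the form $\omega+du_k$ has no zeros on $M_+$ either. Fix such a $k$ and approximate $u_k$ by $u\in\cO(X)$, using (C).
\end{proof}

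\subsection{Removing the zeros from a compact set}

We now show that a cap can always be found, with no regularity assumption on the set. This observation takes the place of Morse theory.

\begin{lemma}\label{peak}
Let $K\subsetneq M$ be compact subsets of $X$, where $K$ is $\cO(X)$-convex. There is $f\in\cO(X)$ such that $\re f<0$ on $K$, $\max_M\re f>1$, and $M_+$ lies in a coordinate ball on which $f=z_1$.
\end{lemma}

\begin{proof}
Embed $X$ in some $\C^N$ so that a point of $M$ has larger norm than all points of $K$. To do so, append to any embedding a large multiple of a function which is larger in modulus at a point of $M\setminus K$ than on $K$. For all $a\in\C^N$ near $0$, the points of $M$ farthest from $a$ then lie outside $K$.

The normal bundle $\nu=\{(x,\xi)\in X\times\C^N:\xi\perp T_xX\}$ is a smooth manifold of real dimension $2N$. Define $\pi\colon\nu\to\C^N$ by $\pi(x,\xi)=x+\xi$. The boundary $bM$ of $M$ in $X$ is closed and nowhere dense, and hence so is the part $S$ of $\nu$ lying over $bM$. We claim that $\pi(S)$ is meagre. The critical values of $\pi$ form a $\sigma$-compact null set by Sard's theorem, hence a meagre set. The regular points of $\pi$ in $S$ form a countable union of compact nowhere dense sets, each lying in an open set on which $\pi$ is a diffeomorphism. Their image is therefore meagre as well, which proves the claim.

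By Baire's theorem we can choose $a\notin\pi(S)$ near $0$. Let $p\in M\setminus K$ be a point of $M$ farthest from $a$, and define $\ell\in\cO(X)$ by the Hermitian product $\ell(x)=\langle x-p,p-a\rangle$. Expanding $|x-a|^2\le|p-a|^2$ gives
$$2\re\ell(x)\le-|x-p|^2,\qquad x\in M.$$
Thus $\re\ell|_M$ has a strict maximum at $p$, and the maximum principle forces $p\in bM$. Since $a\notin\pi(S)$, the vector $a-p$ is not orthogonal to $T_pX$. This means that $d\ell_p\ne0$.

Hence $\ell$ is the first coordinate on a small coordinate ball $U\ni p$ disjoint from $K$. For large $t>0$ the function $f=t\ell+2$ satisfies $f(p)=2$ and $\re f<0$ on $M\setminus U$. After a dilation and a translation of the coordinates we have $f=z_1$ on $U$.
\end{proof}

\begin{proposition}\label{compact}
Let $K\subset L$ be compact $\cO(X)$-convex sets, let $\omega$ be a closed holomorphic 1-form on $X$ without zeros on $K$, and let $\eps>0$. There is $u\in\cO(X)$ such that $|u|<\eps$ on $K$ and $\omega+du$ has no zeros on $L$.
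\end{proposition}

\begin{proof}
Let $\mathcal U=\{u\in\cO(X):|u|<\eps\text{ on }K\}$. Call a compact $\cO(X)$-convex set $M\supset K$ \emph{bad} if $\omega+du$ has a zero on $M$ for every $u\in\mathcal U$. Suppose that $L$ is bad.

The intersection of a chain of bad sets is $\cO(X)$-convex and contains $K$. It is bad, because for each $u\in\mathcal U$ the zero set of $\omega+du$ meets the members of the chain in nested nonempty compact sets. By Zorn's lemma there is a minimal bad set $M$. Taking $u=0$ shows that $M\ne K$.

Let $f$ be given by Lemma \ref{peak}. The set $M'=M\cap\{\re f\le1\}$ is $\cO(X)$-convex, contains $K$ and is strictly smaller than $M$. It is therefore not bad, so $\omega+du$ has no zeros on $M'$ for some $u\in\mathcal U$. Apply Proposition \ref{cap} to $\omega+du$. We obtain $u'\in\cO(X)$ such that $\omega+d(u+u')$ has no zeros on $M$, with $u'$ so small on $K\subset M_-$ that $u+u'\in\mathcal U$. Thus $M$ is not bad, a contradiction.
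\end{proof}

\subsection{Conclusion}

We first check that \emph{Proposition \ref{compact} also holds with $X$ in place of $L$.} Fix a Hermitian metric on $X$, and exhaust $X$ by compact $\cO(X)$-convex sets $K_j$ with $K_0=K$ and $K_j\subset\inte K_{j+1}$. Starting from $\omega_0=\omega$, the proposition gives inductively forms $\omega_{j+1}=\omega_j+du_j$ without zeros on $K_{j+1}$, such that
$$|u_j|<2^{-j-1}\eps\ \text{ on }K_j\quad(j\ge0),\qquad
|du_j|\le2^{-j}|\omega_j|\ \text{ on }K_{j-1}\quad(j\ge1).$$
The second inequality follows from the Cauchy estimates once $u_j$ is small enough on $K_j$. The sum $u=\sum_ju_j$ is holomorphic on $X$ and satisfies $|u|<\eps$ on $K$. For every $j\ge1$ we have
$$|\omega+du|\ge|\omega_j|\prod_{i\ge j}(1-2^{-i})>0\quad\text{on }K_{j-1},$$
so $\omega+du$ has no zeros on $X$.

\begin{proof}[Proof of Theorem \ref{main}]
Choose a closed holomorphic representative $\omega$ by (A), and apply the preceding statement with $K=\emptyset$.
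\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
By (A) we may take $\theta$ holomorphic. The condition on the integrals gives $\omega=\theta+dv$ with $v\in\cO(U)$. Shrink $U$ to a Stein neighborhood of $K$ on which $\omega$ has no zeros, and choose a compact $\cO(X)$-convex neighborhood $L\subset U$ of $K$. By (C) there is $v'\in\cO(X)$, arbitrarily close to $v$ on $L$, such that $\theta+dv'$ has no zeros on $L$. The statement above then gives $u\in\cO(X)$, arbitrarily small on $L$, such that
$$\wt\omega=\theta+d(v'+u)$$
has no zeros on $X$. This form lies in $[\theta]$. On $U$ it equals $\omega+d\tau$, where $\tau=v'-v+u$ is as small on $L$ as we wish.

It remains to find $h$. Fix, independently of $\tau$, a holomorphic vector field $V$ on $U$ with $\omega(V)=1$. Its flow $\Psi(t,x)$ is holomorphic for $x\in\inte L$ and $t$ in a fixed disc about $0$. The flow preserves $\omega$, since $\mathcal L_V\omega=d(\omega(V))+\iota_Vd\omega=0$. Together with $\omega(V)=1$ this gives $\Psi^*\omega=\omega+dt$. Hence the map $h(x)=\Psi(\tau(x),x)$ satisfies
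$$h^*\omega=\omega+d\tau=\wt\omega\quad\text{on }\inte L.$$
As $\sup_L|\tau|\to0$, the map $h$ tends to the identity, with first derivatives, on compact subsets of $\inte L$. For small $\tau$ it is therefore injective, and as close to the identity as required, on a fixed neighborhood of $K$.
\end{proof}

\end{document}
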